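\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\P{\mathbb{P}}
\def\B{\mathbb{B}}
\def\O{{\mathcal O}}
\def\M{{\mathcal M}}
\def\W{{\mathcal W}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}

\title[Hirzebruch class for spherical varieties]{Positivity of the equivariant Hirzebruch class\\ for spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The localized Hirzebruch class of a toric singularity is positive in the variables $\delta=-1-y$ and $e^{-w}-1$. Weber showed this for simplicial cones and Rychlewicz for all cones. We replace the torus by any connected reductive group and prove positivity for every orbit of every spherical cone. The proof uses a closed formula for the class in terms of Borel orbits and Hall--Littlewood polynomials. For a central torus we obtain positivity in every linear embedding. Positivity can fail for orbits of complexity one.
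\end{abstract}

\maketitle

A torus fixed point of a singular variety contributes a rational function to the $\chi_y$-genus. Weber \cite{Web16} introduced this invariant, the localized Hirzebruch class. He noticed that in suitable variables its numerator often has nonnegative coefficients. He proved this for simplicial toric singularities and for quadratic cones, checked it on small determinantal examples, and asked for a natural class of varieties with this property.

We show that spherical cones form such a class. They include the toric cones, the quadratic cones, the generic, symmetric and skew-symmetric determinantal varieties, and the normal cones over all projective spherical varieties. The main result is Theorem \ref{main}. In the toric case the proof is a summation over the lattice points of a cone. In general we sum Hall--Littlewood polynomials over one cone for each Borel orbit (Theorem \ref{formula}). A separate argument in \S\ref{central} treats arbitrary embeddings for central tori. The case of an arbitrary embedding together with the full maximal torus remains open, see \S\ref{examples}.

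\tableofcontents

\section{From toric to spherical singularities}\label{statements}

Let $G$ be a connected complex reductive group with a maximal torus $\T$, a Borel subgroup $B\supset\T$ and Weyl group $W$. Put $M=\Hom(\T,\C^*)$. Let $V=\C^N$ be a representation of $G$, and let $w_1,\dots,w_N\in M$ be the weights of its coordinate functions. We always assume that $V$ is \emph{attractive}, that is, the $w_i$ lie in an open half-space. We write $t^m$ for the class of the character $m$ and set
$$z^m=t^{-m},\qquad S_m=t^m-1,\qquad q=-y,\qquad \delta=-1-y=q-1\,.$$
Since we use weights of functions, $S_m$ is the variable $e^{-w}-1$ of \cite{Web16} for $w=-m$. For an equivariant map $Z\to V$ let
$$H(Z)=\frac{mC^\T(Z\to V)_{|0}}{\prod_{i=1}^N(1-t^{w_i})}\,,$$
where $mC$ is the motivic Chern class \cite{BSY10,FRW21}. The Chern character turns $H(Z)$ into the localized Hirzebruch class $td_y^\T(Z\to V)_{|0}/eu(0)$.

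Let $O$ be the open orbit of an $n$-dimensional normal toric cone. Then $H(O)$ is $\delta^n$ times a polynomial with nonnegative coefficients in the $S_m$, divided by $\prod S_\lambda$. Here $m$ runs through generators of the weight monoid and $\lambda$ through the primitive vectors on its rays. This is \cite[Theorem 13.1]{Web16} for simplicial cones. Rychlewicz \cite[Theorem 8.5]{Ryc19} proved it for all cones, and so refuted the four-dimensional counterexample proposed in \cite{Web16}.

By a \emph{spherical cone} we mean a normal closed $G$-subvariety $X\subset V$ with a dense $B$-orbit. We refer to \cite{Tim11} for the basic facts. The group $B$ has finitely many orbits in $X$, and
$$\C[X]=\bigoplus_{\lambda\in\Gamma}V_\lambda$$
for a finitely generated monoid $\Gamma$ of dominant weights. Let $\lambda_1,\dots,\lambda_r$ be the smallest nonzero elements of $\Gamma$ on the extremal rays of the cone spanned by $\Gamma$. Let $\Sigma$ be the monoid of points of $M$ in the convex cone spanned by $W\Gamma$. For a $B$-orbit $Z$ let $\Lambda(Z)\subset M$ be the lattice of weights of $B$-eigenfunctions on $Z$, and let $\rk Z$ be its rank.

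\begin{theorem}\label{main}
Let $X$ be a spherical cone, let $O\subset X$ be any $G$-orbit, and let $\rho$ be the smallest rank of a $B$-orbit in $O$. Choose generators $m_1,\dots,m_l$ of $\Sigma$. Then
$$H(O)=\delta^\rho\,\prod_{j=1}^r\prod_{\mu\in W\lambda_j}\frac1{S_\mu}\cdot\mathcal P(\delta,S_{m_1},\dots,S_{m_l})\,,$$
where $\mathcal P$ is a polynomial with nonnegative integer coefficients.
\end{theorem}

For $G=\T$ acting faithfully we have $\Sigma=\Gamma$ and $\rho=\dim O$, and we recover the toric theorem. By additivity the statement holds, with $\rho=0$, for $X$ and for any union of orbits. Every spherical orbit in $V$ is covered, since normalizing its closure does not change $H(O)$, see (\ref{dual}).

We have $(-1)^NmC^\T(O\hookrightarrow V)_{|0}=H(O)\prod S_{w_i}$ and $S_{m+m'}=S_mS_{m'}+S_m+S_{m'}$. This gives the following form of the theorem.

\begin{corollary}\label{embedded}
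Suppose that $V^*$ contains $V_{\lambda_1},\dots,V_{\lambda_r}$, as happens when the embedding is given by generators of $\Gamma$. Let $(\epsilon_i)$ be a basis of $M$ in which $w_1,\dots,w_N$ have nonnegative coordinates. Then $(-1)^NmC^\T(O\hookrightarrow V)_{|0}$ is a polynomial in $\delta$ and the $S_{\epsilon_i}$ with nonnegative coefficients.
\end{corollary}

For toric varieties the condition on $V^*$ is automatic. In general it is not: for square matrices the determinant spans one of the $V_{\lambda_j}$. We remove the condition for central tori, in particular for the action by dilations.

\begin{theorem}\label{anyemb}
Let $O\subset V$ be any spherical orbit. Let $\T_0\subset G$ be a central torus with a basis of characters $(\epsilon_i)$ in which the restrictions of $w_1,\dots,w_N$ are nonzero and have nonnegative coordinates. Then $(-1)^NmC^{\T_0}(O\hookrightarrow V)_{|0}$ is a polynomial in $\delta$ and the $S_{\epsilon_i}$ with nonnegative coefficients.
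\end{theorem}

\section{Recollection of the localized class}\label{recollection}

All varieties are quasi-projective. The equivariant motivic Chern class exists for any linear algebraic group \cite[\S2]{FRW21}. It is additive and multiplicative. For $Z$ smooth and proper over $V$ it is the push-forward of $\lambda_y(\Omega^1_Z)$, and by equivariant resolution such varieties generate the Grothendieck group of varieties over $V$. We write $|Z|$ for the $\chi_y$-genus as a polynomial in $q$. Thus $|\C|=q$ and $|\C^*|=\delta$.

Sometimes a finite cyclic group also acts on $Z$, commuting with the given group and acting trivially on $V$. Then $H(Z)$ and $|Z|$ split into isotypic parts $H(Z)_\psi$ and $|Z|_\psi$.

Summing a cocharacter over $W$, we find a central cocharacter which is positive on all $w_i$. It defines a \emph{degree} on $M$. We always expand $H(Z)$ in the variables $z$, using $1/S_{w_i}=\sum_{k\ge1}z^{kw_i}$. The expansion has finitely many terms in each degree. For a line whose coordinate has weight $w$,
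$$H(\C)=\frac{q-z^w}{1-z^w}\,,\qquad H(\C^*)=\frac{\delta}{1-z^w}\,.$$

Let $Y$ be smooth of dimension $n$ and proper over $V$, and let $D=\bigcup D_i$ be an invariant simple normal crossing (SNC) divisor. Put
$$\Theta_Y=\sum_j(-1)^jq^{n-j}\,\Omega_Y^j(\log D)\,,\qquad
\chi_z(Y,\mathcal F)=\sum_{i,m}(-1)^i\dim H^i(Y,\mathcal F)_m\,z^m.$$
The class of $Y\setminus D$ in $Y$ is $\lambda_y(\Omega^1_Y(\log D))\otimes\O(-D)$, see \cite[Proposition 2.2]{MS15}. Grothendieck duality exchanges $\Omega^j_Y(\log D)(-D)$ with $\Omega^{n-j}_Y(\log D)[n]$, and $t$ with $z$. Hence
\begin{equation}\label{dual}
H(Y\setminus D)=\chi_z(Y,\Theta_Y)\,.
\end{equation}
Give $D_I=\bigcap_{i\in I}D_i$ the boundary cut out by the other components. The residue sequence shows that
\begin{equation}\label{residue}
(\Theta_Y)_{|D_I}=\delta^{|I|}\,\Theta_{D_I}\,.
\end{equation}

Let $Q\supset\T$ be a parabolic subgroup and let $Z'\to V$ be $Q$-equivariant. Then
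\begin{equation}\label{induction}
H(G\times^QZ')=\sum_{u\in W/W_Q}u\Big(H(Z')\prod_{\alpha}\frac{q-z^\alpha}{1-z^\alpha}\Big)\,,
\end{equation}
where $\alpha$ runs through the roots of the unipotent radical of $Q$. For $Z'$ smooth and proper over $V$ this is the localization formula on $G/Q$. The general case follows by additivity. The same holds for the isotypic parts.

The next lemma is a form of the limit formula of \cite{Web17} and \cite[\S4]{FRW21}.

\begin{lemma}\label{support}
Suppose that a $\T$-variety $Z$ maps to a $\T$-stable subspace $V'\subset V$. If $z^m$ occurs in $H(Z)_\psi$, then $m$ lies in the cone spanned by the weights of the coordinates of $V'$. The constant term of $H(Z)_\psi$ is $|Z|_\psi$.
\end{lemma}

\begin{proof}
We may assume that $Z$ is smooth and proper over $V'$. Let $\beta$ be a generic cocharacter which is positive on the weights of the coordinates of $V'$. By localization, $H(Z)$ is the Euler characteristic on $Z^\T$ of
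$$\lambda_y(\Omega^1_{Z^\T})\prod\frac{1-q\,t^vx}{1-t^vx}\,,$$
where the $t^vx$ are the $K$-theoretic Chern roots of the conormal bundle. A factor expands as $q$ or $1$, according as $\langle v,\beta\rangle$ is positive or negative, plus terms $z^m$ with $\langle m,\beta\rangle>0$. Varying $\beta$ gives the first claim. The second follows from the Bia\l ynicki-Birula decomposition of $Z$. The argument is compatible with the finite group.
\end{proof}

\begin{lemma}\label{cover}
Let $\M$ be an equivariant line bundle on $Y$ with an equivariant isomorphism $\M^{k}\simeq\O(-\sum k_iD_i)$, where $0\le k_i<k$. Let $\widetilde Z\to Y\setminus D$ be the associated cyclic cover of degree $k$. Then
$$\chi_z(Y,\Theta_Y\otimes\M)=H(\widetilde Z)_\psi$$
for a faithful character $\psi$ of the group of $k$-th roots of unity, which depends only on $k$.
\end{lemma}

\begin{proof}
Let $\tau:\widetilde Y\to Y$ be an equivariant log resolution of the normalization of $Y$ in $\widetilde Z$, with boundary $\widetilde D=\tau^{-1}(D)$. By \cite[\S3]{EV92} we have $R\tau_*\Omega^j_{\widetilde Y}(\log\widetilde D)=\Omega^j_Y(\log D)\otimes\tau_*\O_{\widetilde Y}$, and $\M$ is the eigensheaf of $\tau_*\O_{\widetilde Y}$ for the tautological character. Apply (\ref{dual}) to $\widetilde Y$. The duality only inverts the character.
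\end{proof}

\section{Unstable and semistable orbits}\label{orbits}

For a series $\Phi$ with finitely many terms in each degree, let $\langle\Phi\rangle_m$ be the coefficient of $z^m$ in
$$\frac1{\#W}\,\Phi\,\Delta\,,\qquad\text{where}\quad
\Delta=\prod_{\text{all roots }\alpha}\frac{1-z^\alpha}{1-q^{-1}z^\alpha}$$
is expanded in powers of $q^{-1}$. For a dominant weight $\lambda$ let $Q_\lambda\supset B$ be the stabilizer of the highest weight line in $V_\lambda$, and put $n_\lambda=\dim G/Q_\lambda$. The Hall--Littlewood polynomials
$$P_\lambda=\sum_{u\in W/W_\lambda}u\Big(z^\lambda\prod_{\langle\lambda,\alpha^\vee\rangle>0}\frac{1-q^{-1}z^{-\alpha}}{1-z^{-\alpha}}\Big)$$
form a basis of the $W$-invariant Laurent polynomials over $\Z[q^{\pm1}]$. Let the bar replace $z^m$ by $z^{-m}$, and let $W_\lambda(\cdot)$ be the Poincar\'e polynomial of the stabilizer $W_\lambda$. By \cite[\S10]{Mac00},
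\begin{equation}\label{orth}
\langle P_\mu\overline{P_\lambda}\rangle_0=0\quad\text{for }\mu\ne\lambda\,,\qquad
\langle P_\lambda\overline{P_\lambda}\rangle_0=\frac1{W_\lambda(q^{-1})}\,.
\end{equation}

Fix a spherical cone $X$ and a dominant weight $\lambda$. Let $e\in V_\lambda$ be a highest weight vector and let $K=G\cdot\C e$. Put
$$\widehat G=G\times\C^*,\qquad\widehat X=X\times K\subset V\oplus V_\lambda\,.$$
Let $\theta$ be the basic character of the new factor. This factor acts trivially on $V$, and with weight $\theta$ on the linear functions on $V_\lambda$. The representation $V\oplus V_\lambda$ is attractive, so \S\ref{recollection} applies to it. The group $\widehat G$ has finitely many orbits in $\widehat X$, because $Q_\lambda$ has finitely many in $X$.

The $\widehat G$-eigenfunctions of weight $k\theta$ on $\widehat X$ form the space $(\C[X]\otimes V_{k\lambda}^*)^G$. It is a line if $k\lambda\in\Gamma$, and zero otherwise. Call a point \emph{unstable} if all these functions with $k>0$ vanish at it. Any two nonzero ones have proportional powers. So each of them vanishes exactly on the unstable locus.

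The following two lemmas are modelled on Teleman's quantization theorem for differential forms \cite[\S7]{Tel00}. The fractional twists used in the second are of the kind studied in \cite{EV92,KW22}.

\begin{lemma}\label{unstable}
Let $Z\to\widehat X$ be a $\widehat G$-equivariant map whose image consists of unstable points. Then $\langle H(Z)_\psi\rangle_{c\theta}=0$ for all $c>0$. This remains true, with rational $c$, if the factor $\C^*$ is replaced by a finite cover.
\end{lemma}

\begin{proof}
By additivity we may assume that $Z$ maps to one orbit $\widehat Gx$. Consider $\widehat X\times\C$, where the last coordinate has weight $-\theta$. Invariant functions separate disjoint closed invariant sets. Since $x$ is unstable, the orbit closure of $(x,1)$ therefore meets $\widehat X\times0$.

By Kempf's theorem \cite[3.4, 3.5]{Kem78}, there are optimal one-parameter subgroups driving $(x,1)$ into $\widehat X\times0$. They all define the same parabolic subgroup $Q$, and $Q$ depends equivariantly on the point. Optimality is not affected by rescaling the last coordinate. Hence the stabilizer of $x$ normalizes $Q$, and so lies in $Q$.

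Moving $x$ in its orbit, we may assume that an optimal subgroup $\beta$ lies in the maximal torus. We orient it so that the limit is taken at infinity. Then $\langle\theta,\beta\rangle<0$, and the roots of $Q$ are those with $\langle\alpha,\beta\rangle\le0$. Moreover $Qx$ lies in the subspace $V'$ on which the limit exists, and the coordinates of $V'$ have weights which are nonnegative on $\beta$.

Let $Z'\subset Z$ be the preimage of $Qx$. Then $Z=\widehat G\times^QZ'$, and (\ref{induction}) gives
$$H(Z)_\psi\,\Delta=q^{\dim\widehat G/Q}\sum_{u\in W/W_Q}u\Big(H(Z')_\psi\prod_{\langle\alpha,\beta\rangle\ge0}\frac{1-z^\alpha}{1-q^{-1}z^\alpha}\Big)\,.$$
By Lemma \ref{support}, the expression in parentheses contains only monomials $z^m$ with $\langle m,\beta\rangle\ge0$. The character $c\theta$ is $W$-invariant and negative on $\beta$. So it does not occur.
\end{proof}

\begin{lemma}\label{semistable}
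Let $F$ be a $\widehat G$-eigenfunction of weight $k\theta$, $k>0$, and let $Z\subset\widehat X$ be an orbit on which $F\ne0$. Put $\widetilde Z=\{(x,g)\in Z\times\C^*:g^k=F(x)\}$. Then, with $\psi$ as in Lemma \ref{cover},
$$\langle H(Z)\rangle_\theta=\frac{|\widetilde Z|_\psi}{W(q^{-1})}\,.$$
\end{lemma}

\begin{proof}
Write $Z=Y\setminus D$ equivariantly, with $Y$ smooth and proper over $\widehat X$ and $D$ an SNC divisor. The divisor $E=\sum d_iD_i$ of $F$ on $Y$ is effective, and it maps to the unstable locus. For rational $a\in[0,1/k]$ put
$$J(a)=\big\langle\chi_z\big(Y,\Theta_Y\otimes\O(-\lceil aE\rceil)\big)\big\rangle_\theta\,.$$
By (\ref{dual}) we have $J(0)=\langle H(Z)\rangle_\theta$.

Let $\M_a$ be $\O(-\lceil aE\rceil)$ twisted by the character $-ak\theta$ of a finite cover of $\C^*$. Then
$$J(a)=\langle\chi_z(Y,\Theta_Y\otimes\M_a)\rangle_{(1-ak)\theta}\,.$$
If $n>0$ and $na$ are integers, division by $F^{na}$ is an equivariant isomorphism
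\begin{equation}\label{root}
\M_a^{n}\simeq\O\big(-n(\lceil aE\rceil-aE)\big)\,.
\end{equation}
The coefficients of $n(\lceil aE\rceil-aE)$ lie in $[0,n)$.

The function $J$ is a left continuous step function. We claim that it does not jump at any $a<1/k$. Let $I_a=\{i:d_i>0,\ ad_i\in\Z\}$. For small $\varepsilon>0$ we have $\lceil(a+\varepsilon)E\rceil=\lceil aE\rceil+\sum_{i\in I_a}D_i$. Inclusion-exclusion and (\ref{residue}) give
$$J(a)-J(a+\varepsilon)=\sum_{\emptyset\ne I\subset I_a}(-1)^{|I|-1}\delta^{|I|}\,\big\langle\chi_z(D_I,\Theta_{D_I}\otimes\M_a)\big\rangle_{(1-ak)\theta}\,.$$
The components indexed by $I_a$ have coefficient zero in (\ref{root}). So (\ref{root}) restricts to $D_I$, and Lemma \ref{cover} applies there. It identifies $\chi_z(D_I,\Theta_{D_I}\otimes\M_a)$ with an isotypic part of the class of a variety over the unstable locus. Since $1-ak>0$, every summand vanishes by Lemma \ref{unstable}.

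Thus $J(0)=J(1/k)$. By Lemma \ref{cover}, $J(1/k)=\langle H(\widetilde Z)_\psi\rangle_0$. The factor $\Delta$ has degree zero. By Lemma \ref{support}, the degree zero part of $H(\widetilde Z)_\psi$ is the constant $|\widetilde Z|_\psi$. Finally $\langle1\rangle_0=1/W(q^{-1})$ by (\ref{orth}).
\end{proof}

\section{Hirzebruch class of a spherical orbit}

For $\lambda\in\Gamma$ let $f_\lambda\in\C[X]$ be a highest weight vector of weight $\lambda$. On a $B$-orbit $Z$ it vanishes everywhere or nowhere. Let $C_Z$ be the cone spanned by those $\lambda\in\Gamma$ for which $f_\lambda\ne0$ on $Z$. Since $f_\lambda f_\mu$ is proportional to $f_{\lambda+\mu}$, this is a face of the cone spanned by $\Gamma$, and $f_\lambda\neq 0$ on $Z$ for all $\lambda\in C_Z\cap\Gamma$. In particular $C_Z$ is spanned by some of the $\lambda_j$, and these belong to $\Lambda(Z)$.

\begin{theorem}\label{formula}
For every $G$-orbit $O$ of a spherical cone,
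$$H(O)=\sum_{B\text{-orbits }Z\subset O}q^{\dim Z-\rk Z}\,\delta^{\rk Z}\sum_{\lambda\in C_Z\cap\Lambda(Z)}P_\lambda\,.$$
\end{theorem}

\begin{proof}
The series $H(O)$ is $W$-invariant, so $H(O)=\sum c_\lambda P_\lambda$. Fix $\lambda$ and keep the notation of \S\ref{orbits}. Let $K^\circ=K\setminus\{0\}$. Apply (\ref{induction}) to $K^\circ=G\times^{Q_\lambda}\C^*e$. The coordinate on $\C e$ has weight $\theta-\lambda$, so the part of $H(K^\circ)$ linear in $z^\theta$ is $\delta q^{n_\lambda}\overline{P_\lambda}\,z^\theta$. By (\ref{orth}),
\begin{equation}\label{first}
\langle H(O\times K^\circ)\rangle_\theta=\frac{\delta\,q^{n_\lambda}}{W_\lambda(q^{-1})}\,c_\lambda\,.
\end{equation}
If no positive multiple of $\lambda$ lies in $\Gamma$, then all points are unstable, and $c_\lambda=0$ by Lemma \ref{unstable}.

Otherwise choose $k>0$ with $k\lambda\in\Gamma$, and let $f=f_{k\lambda}$. The eigenfunction $F$ of weight $k\theta$ can be normalized by $F(x,se)=s^kf(x)$. Put
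$$\widetilde O=\{(x,h)\in O\times\C^*:h^k=f(x)\}\,.$$
The variety $\{g^k=F\}\subset O\times K^\circ\times\C^*$ is a Zariski locally trivial bundle over $G/Q_\lambda$. The substitution $g=sh$ identifies its fibre with $\C^*\times\widetilde O$. We apply Lemmas \ref{unstable} and \ref{semistable} to the orbits in $O\times K^\circ$ and add the results:
$$\langle H(O\times K^\circ)\rangle_\theta=\frac{|G/Q_\lambda|\,\delta\,|\widetilde O|_\psi}{W(q^{-1})}\,.$$
Since $|G/Q_\lambda|=q^{n_\lambda}W(q^{-1})/W_\lambda(q^{-1})$, comparison with (\ref{first}) gives $c_\lambda=|\widetilde O|_\psi$.

It remains to cut $\widetilde O$ along the $B$-orbits $Z$ with $f\ne0$ on $Z$. These are the orbits with $\lambda\in C_Z$. By Rosenlicht's theorems, $Z\simeq(\C^*)^{\rk Z}\times\C^{\dim Z-\rk Z}$ as a variety, and its invertible functions are exactly its nonzero $B$-eigenfunctions. Thus $f_{|Z}$ is a monomial, up to a constant. The components of the part of $\widetilde O$ over $Z$ are again products of a torus and an affine space. The roots of unity permute them transitively. The stabilizer of a component acts on it by translations of the torus, hence trivially on cohomology.

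So the faithful character $\psi$ occurs only if this stabilizer is trivial, and then it contributes $|Z|=q^{\dim Z-\rk Z}\delta^{\rk Z}$. The stabilizer is trivial exactly when $f_{|Z}$ is a $k$-th power, that is, when $\lambda\in\Lambda(Z)$.
\end{proof}

\begin{example}\rm
For $G=\T$ the formula reads $H(O)=\delta^n\sum_{m\in\Gamma}z^m$ for the open orbit. By reciprocity for cones this agrees with the sum over interior lattice points in \cite[\S11]{Web16}.

For $G=GL_n$ and $X=\C^n$ the monoid $\Gamma$ is generated by the weight of the coordinate $x_1$. Only the open $B$-orbit $\{x_1\ne0\}$ has $C_Z\ne0$. We obtain the classical identity
$$\prod_{i=1}^n\frac{q-z_i}{1-z_i}=q^n+q^{n-1}\delta\sum_{k\ge1}P_{(k)}\,.$$
\end{example}

\section{Summation of Hall--Littlewood polynomials}

We recall the formula of Schwer \cite{Sch06} and Ram \cite[\S4.1]{Ram06}, in the form given in \cite[\S2]{Len11}. Its relation to motivic Chern classes of Schubert cells is explained in \cite{MNS23}.

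The \emph{walls} are the hyperplanes $\langle\,\cdot\,,\beta^\vee\rangle=k$ in $M\otimes\mathbb R$, where $\beta$ is a positive root and $k\in\Z$. Let $A$ be the fundamental alcove and let $\lambda$ be dominant. Choose any minimal gallery from $A$ to $A+\lambda$. Let $\beta_i$ be the root of the $i$-th wall that it crosses, and let $r_i$ be the reflection in that wall. A \emph{folding} consists of an element $u\in W$, minimal in $uW_\lambda$, and indices $i_1<\dots<i_b$ such that
$$u>us_{\beta_{i_1}}>\dots>us_{\beta_{i_1}}\cdots s_{\beta_{i_b}}=:v$$
in the Bruhat order. The formula says that
\begin{equation}\label{ram}
q^{n_\lambda}P_\lambda=\sum_{\text{foldings}}q^{\,n_\lambda-(\ell(u)+\ell(v)+b)/2}\;\delta^{\,b}\;z^{\,ur_{i_1}\cdots r_{i_b}(\lambda)}\,.
\end{equation}
The exponent of $q$ is a nonnegative integer. Indeed, $\ell(v)+b\le\ell(u)\le n_\lambda$, and $\ell(v)+b$ has the parity of $\ell(u)$.

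\begin{proposition}\label{sum}
Let $\nu_1,\dots,\nu_d$ be linearly independent dominant weights of positive degree, contained in a lattice $\Lambda\subset M$. Let $\sigma$ be the relatively open cone that they span, and let $n_\sigma$ be the common value of $n_\lambda$ on $\sigma$. Then $q^{n_\sigma}\sum_{\lambda\in\sigma\cap\Lambda}P_\lambda$ is a finite sum of terms
$$q^a\delta^b\,\frac{t^m}{S_{\mu_1}\cdots S_{\mu_s}}\,,\qquad a,b\ge0\,.$$
In each term the $\mu_i$ are distinct elements of $\bigcup_jW\nu_j$, and $m\in M$ lies in the cone spanned by them.
\end{proposition}

\begin{proof}
We first choose the galleries compatibly for all $\lambda$, by a variant of the lexicographic construction of \cite{LP07}. Fix a generic strictly dominant vector $\eta$. For $\lambda=\sum a_j\nu_j\in\sigma\cap\Lambda$ let $\pi$ be the broken line from $0$ to $\lambda$ with consecutive legs $a_1\nu_1,\dots,a_d\nu_d$. For small $\varepsilon>0$ the path $\pi+\varepsilon\eta$ runs from $A$ to $A+\lambda$ and crosses walls one at a time. Every positive coroot is nondecreasing along it, so it defines a minimal gallery.

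The crossings have the following description. Let $x$ be a point of the $j$-th leg of $\pi$, other than its starting point. Just before reaching $x+\varepsilon\eta$, the shifted path crosses those walls through $x$ whose roots satisfy $\langle\nu_j,\beta^\vee\rangle>0$. It crosses them in decreasing order of $\langle\eta,\beta^\vee\rangle/\langle\nu_j,\beta^\vee\rangle$. There are no other crossings. If a folding selects one of these walls, we say that it has a fold at $x$.

Given a folding, cut $\pi$ at its corners and at its folds. We get segments $c_1\nu_{j_1},\dots,c_s\nu_{j_s}$ with $c_i>0$. Let $x_i$ be the end of the $i$-th segment, and let $R_i$ be the set of roots of the folds at $x_i$. The set $R_i$ can be empty only at the end of a leg. The weight $\lambda$ and the folding are encoded by $u$ and the triples $(j_i,R_i,c_i)$. The only conditions on these data which involve the lengths are
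$$c_i>0\,,\qquad\langle x_i,\beta^\vee\rangle\in\Z\ \text{ for }\beta\in R_i\,,\qquad x_s\in\Lambda\,.$$
Since $\nu_j\in\Lambda$, the last two depend only on the $c_i$ modulo $\Z$. The coefficient $q^a\delta^b$ in (\ref{ram}) does not depend on the $c_i$ at all.

Let $u_i$ be the term of the Bruhat chain reached before the $i$-th segment, and put $\mu_i=u_i\nu_{j_i}$. Each selected reflection fixes the point of its fold. Hence the exponent of $z$ in (\ref{ram}) is $\sum c_i\mu_i$.

The $\mu_i$ are distinct. Inside the $j$-th leg, a fold with root $\beta$ replaces a direction $u'\nu_j$ by $u'\nu_j-\langle\nu_j,\beta^\vee\rangle u'\beta$. The root $u'\beta$ is negative, because $u's_\beta<u'$. So the directions strictly increase in the dominance order along the leg. Different legs give different $W$-orbits.

In particular $s$ is bounded, so only finitely many data have all $c_i\le1$. All other data arise from these, in a unique way, by adding nonnegative integers to the $c_i$. Summing over these integers gives
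$$q^a\delta^b\,\frac{z^{\sum c_i\mu_i}}{\prod(1-z^{\mu_i})}=q^a\delta^b\,\frac{t^{\sum(1-c_i)\mu_i}}{\prod S_{\mu_i}}\,.$$
The last exponent belongs to $M$, and $1-c_i\ge0$.
\end{proof}

\section{Positivity for spherical cones}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a $B$-orbit $Z\subset O$. Triangulate $C_Z$ without adding rays. This writes $C_Z$ as a disjoint union of relatively open simplicial cones $\sigma$, one of which is $\{0\}$. Each is spanned by some of the weights $\lambda_j\in\Lambda(Z)$.

We claim that $n_\sigma\le\dim Z-\rk Z$. Take $\lambda\in\sigma\cap\Gamma$. Then $f_\lambda\ne0$ on $Z$. By the local structure theorem \cite{BLV86}, the unipotent radical of $Q_\lambda$ acts freely on $\{f_\lambda\ne0\}$. It has dimension $n_\sigma$, it lies in $B$, and it fixes all $B$-eigenfunctions. So its orbits in $Z$ lie in the fibres of $Z\to(\C^*)^{\rk Z}$. This proves the claim.

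By Theorem \ref{formula},
$$H(O)=\sum_Z\sum_{\sigma\subset C_Z}\delta^{\rk Z}\,q^{\dim Z-\rk Z-n_\sigma}\cdot\Big(q^{n_\sigma}\sum_{\lambda\in\sigma\cap\Lambda(Z)}P_\lambda\Big)\,.$$
Apply Proposition \ref{sum}. Each resulting denominator is a subproduct of $\prod_j\prod_{\mu\in W\lambda_j}S_\mu$. Each numerator is $q^a\delta^bt^m$ with $a\ge0$, $b\ge\rho$ and $m\in\Sigma$. Now $q=1+\delta$. For $m\in\Sigma$, both $S_m$ and $t^m=1+S_m$ are polynomials in $S_{m_1},\dots,S_{m_l}$ with nonnegative coefficients. Bringing the terms to the common denominator finishes the proof.
\end{proof}

\section{Central tori and arbitrary embeddings}\label{central}

We express each coefficient as an Euler characteristic and apply a vanishing theorem, following the scheme of \cite{Bri02,AGM11}. Logarithmic vector fields were used for positivity of Chern classes by Huh \cite{Huh16}. The variety of their zeros, which appears below, was studied by Brion \cite{Bri09}.

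We need the theorem of Ambro and Fujino \cite[Theorem 6.3]{Fuj11}. Let $\phi$ be a morphism from a smooth projective variety $\W$ to a projective variety, and let $D\subset\W$ be an SNC divisor. The \emph{strata} are the components of $\W$ and of the intersections $D_I$. Then:
\begin{itemize}
\item[(a)] if $R^i\phi_*\omega_\W(D)\ne0$, its support contains the image of a stratum;
\item[(b)] $H^j(R^i\phi_*\omega_\W(D)\otimes\mathcal H)=0$ for $j>0$ and $\mathcal H$ ample.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{anyemb}]
The class is a Laurent polynomial in the $t^{\epsilon_i}$. By Theorem \ref{main} it becomes a polynomial after multiplication by some factors $S_\mu$. These are polynomials with constant term $-1$. So the class is itself a polynomial. Let $c$ be its coefficient at $\delta^k\prod S_{\epsilon_i}^{p_i}$, with the sign $(-1)^N$ included, and put $p=\sum p_i$.

\emph{Step 1: vector fields.} Choose a smooth projective toroidal completion of $O$ which maps to $\P(V\oplus\C)$. Its boundary $D$ is SNC, and $\mathfrak g$ generates the logarithmic tangent bundle $\mathcal T$ \cite{BB96}. Let $\mathfrak k_x$ be the kernel of $\mathfrak g\to\mathcal T_x$. It is the kernel of the action of the stabilizer $\mathfrak g_x$ on the normal lines to the components of $D$ through $x$.

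On a closed orbit $\mathfrak g_x$ is parabolic, so $\mathfrak k_x\supset[\mathfrak g_x,\mathfrak g_x]$ contains a regular nilpotent element. Containing a regular element of $\mathfrak g$ is an open invariant condition on $x$. Hence it holds for every $x$. Let $f:Y\to V$ be the part of the completion lying over $V$.

\emph{Step 2: the coefficient.} Let $\B=\prod\P^{p_i}$ approximate $B\T_0$, so that $t^{\epsilon_i}$ corresponds to $\O(-1)$ on the $i$-th factor. Let $Y_\B$ and $V_\B$ be the associated bundles. Then $V_\B$ is globally generated. Since $\T_0$ is central, $\mathfrak g$ still generates the bundle $\mathcal T$ on $Y_\B$.

Choose a general section $s$ of $V_\B$ and a general linear map $\xi:\C^{k+1}\to\mathfrak g$. Let
$$\W\subset Y_\B\times\P^k$$
be the zero scheme of the section $(f-s,\xi)$ of $V_\B\oplus\mathcal T(1)$. It is projective. By Bertini's theorem it is empty or smooth of dimension $p+k-N$, and $D$ cuts out an SNC divisor on it. Let $\phi:\W\to\B\times\P^k$ be the projection, and let $\mathcal H=\O(1,\dots,1)$ on $\B\times\P^k$.

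The coefficient of $\prod S_{\epsilon_i}^{p_i}$ in a class $\kappa$ is $(-1)^p\chi(\B,\kappa\otimes\O(-1,\dots,-1))$. The coefficient of $\delta^k$ in $\lambda_y(\mathcal T^*)$ is
$$\sum_j(-1)^j\binom jk\Lambda^j\mathcal T^*=(-1)^k\sum_j(-1)^j\chi\big(\P^k,\O(-j-1)\big)\,\Lambda^j\mathcal T^*\,.$$
The class of $O$ is $f_*(\lambda_y(\mathcal T^*)\otimes\O(-D))$. So the Koszul resolution of $\O_\W$ and Serre duality give
$$c=(-1)^{N+p+k}\chi\big(\W,\O(-D)\otimes\phi^*\mathcal H^{-1}\big)=\chi\big(\W,\omega_\W(D)\otimes\phi^*\mathcal H\big)\,.$$
By (b), it suffices to show that $R^i\phi_*\omega_\W(D)=0$ for $i>0$.

\emph{Step 3: reduction to regular elements.} Let $U\subset\B\times\P^k$ be the open set where the value of $\xi$ is regular in $\mathfrak g$. Let $(s,\xi)$ vary. Over a stratum of $(Y_\B\times\P^k,D)$ the total space of the zero schemes is an affine bundle, hence irreducible. By Step 1, the value of $\xi$ is regular on a dense open part of it. So for general $(s,\xi)$ every stratum of $(\W,D)$ meets $\phi^{-1}(U)$. By (a), it is enough to prove the vanishing over $U$.

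\emph{Step 4: vanishing over $U$.} Write $O=G/G_x$. By the Borel--Tits theorem there is a parabolic subgroup $Q\supset G_x$ whose unipotent radical contains that of $G_x$. Then $Q/G_x$ is affine, so $O\to G/Q$ is an affine morphism. The torus $\T_0$ acts trivially on $G/Q$. We obtain an affine morphism
$$\W\setminus D\longrightarrow\B\times\P^k\times G/Q\,.$$
Its image lies in the closed set where the vector field given by $\xi$ vanishes on $G/Q$. A regular element has finitely many zeros on $G/Q$, so this set is finite over $U$. Hence $\W\setminus D$ is affine over $U$.

Over an affine open set $U'\subset U$, embed $\W\setminus D$ as a closed subvariety of $U'\times\C^n$. Blow up inside $D$, keeping the boundary SNC, until the embedding extends to a morphism to $U'\times\P^n$. This does not change $R\phi_*\omega_\W(D)$. The pull-back $E$ of the hyperplane at infinity is nef and big over $U'$, and its support is the whole boundary $D$. Write $D=(D-\varepsilon E)+\varepsilon E$ with $\varepsilon>0$ small and rational. The relative Kawamata--Viehweg theorem gives the required vanishing.
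\end{proof}

\section{Examples and a question}\label{examples}

The first example shows that Theorem \ref{main} does not extend to orbits of complexity one, even when the closure is smooth.

\begin{example}\rm
Let $O$ be the open orbit of $GL_2$ in the space of binary cubics. The general $B$-orbit has codimension one. The coordinates have weights $3\epsilon_1$, $2\epsilon_1+\epsilon_2$, $\epsilon_1+2\epsilon_2$, $3\epsilon_2$. Put $h_m=1/(1-z^m)$ and
$$A_1=h_{3\epsilon_1}+h_{2\epsilon_1+\epsilon_2}\,,\qquad A_2=h_{\epsilon_1+2\epsilon_2}+h_{3\epsilon_2}\,.$$
A nonzero singular cubic has a unique multiple root, and the cubics with a given multiple root form a plane. So (\ref{induction}) computes the class of the complement of $O$. The coefficient of $\delta^2$ in $H(O)$ comes out as
$$A_1A_2-A_1h_{\epsilon_2-\epsilon_1}-A_2h_{\epsilon_1-\epsilon_2}\,.$$
Set $t^{\epsilon_1}=e^s$ and $t^{\epsilon_2}=e^{2s}$ with $s>0$ small. Then $S_m>0$ for all nonzero $m$ in the cone of weights. But the coefficient equals
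$$\Big(\frac7{12}\cdot\frac{11}{30}-\frac7{12}+\frac{11}{30}\Big)\frac1{s^2}+O\Big(\frac1s\Big)=-\frac1{360\,s^2}+O\Big(\frac1s\Big)\,.$$
So no choice of denominators from this cone makes $H(O)$ positive.
\end{example}

The second example shows that $\Sigma$ cannot be replaced by the monoid of weights of $\C[X]$. For normal toric varieties with a faithful action the two coincide.

\begin{example}\rm
Let $X=\{x_1^2-x_0x_2=x_3^3\}\subset\C^4$ and $G=SO_3\times\C^*$. The functions $x_0,x_1,x_2$ span the three-dimensional representation, with highest vector $x_0$, and have degree $3$. The function $x_3$ has degree $2$. This is a spherical cone. Its open orbit $O=\{x_3\ne0\}$ consists of two $B$-orbits. We restrict their terms in Theorem \ref{formula} to $\C^*$.

The term of the orbit $\{x_0\ne0\}$ is the product of a rational function of $t^2$ and a rational function of $t^3$, both regular at $t=0$. On the orbit $\{x_0=0\}$ there is the eigenfunction $x_1/x_3$ of degree one. Its term is
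$$\frac{q\delta}{1-z}=-q\delta\,(t+t^2+\dots)\,.$$
So the expansion of $H(O)$ at $t=0$ has a nonzero linear term. No quotient of a polynomial in the $S_w$ by a product of the $S_w$, with $w$ ranging over the weights of $\C[X]$, has such a term.
\end{example}

One question is left. Does Corollary \ref{embedded} hold without the assumption on $V^*$? By Theorem \ref{main} the answer is yes after adding a direct summand to $V$. By Theorem \ref{anyemb} it is yes after restricting to a central torus. Neither proof settles the general case. The first produces terms with poles that cancel only in the total sum. The second needs vector fields which commute with the torus.

\end{document}
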